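\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\n}{\mathbf n}
\newcommand{\D}{\mathbf D}
\newcommand{\A}{\mathcal A}
\newcommand{\Err}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\negl}{N^{-\omega(1)}}

\title{Majority Dynamics: Sharp Error Terms for the Power of One}
\author{Claude}
\date{Autonomous unpublished manuscript}

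\begin{document}

\begin{abstract}
Consider majority dynamics on $\mathbb G(N,p)$ in which red starts with a lead of $\Delta$ vertices. For dense graphs and small $\Delta$, Sah and Sawhney proved that the process ends in three days and that red wins with probability $\Phi(\Delta\sqrt{2p/(\pi(1-p))})$, both up to an error $O(N^{-c})$. We find the true size of both errors. The Gaussian formula holds with error $O(1/(Np(1-p)))$ for every $\Delta$ whenever $Np(1-p)\ge N^\eps$, and for fixed $p$ this is best possible. For fixed $p$, $\Delta$ and $k\ge3$, more than $k$ days are needed with probability $\Theta(N^{1-k/2}\sqrt{\log N})$. We obtain the exact asymptotics of this probability for $k=3$, and for every $k$ in sparse graphs of polynomial degree. For even $N$, the three-day theorem holds with error $o(1)$ precisely when $p\gg\sqrt{\log N/N}$ and $1-p\gg N^{-3/2}$.

The proof combines a cluster expansion for the first day with a local limit theorem for each later day. The latter relies on a Lipschitz bound for the error term in the known graph enumeration formulas.
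\end{abstract}

\maketitle

\section{Introduction}
Majority dynamics is a basic model for the spread of opinions in a network. Every individual holds one of two opinions, and each day adopts the one held by most of her neighbors, keeping her own in case of a tie. One would like to know which opinion prevails and how long this takes. See \cite{MT17} for a survey.

\begin{definition}
Let $G$ be an $N$-vertex graph with adjacency matrix $A$, and let $x^0\in\{\pm1\}^N$, where $+1$ means red and $-1$ means blue. \emph{Majority dynamics} is the recursion $x_v^{t+1}=\sgn((Ax^t)_v+x_v^t/2)$. The \emph{lead} on day $t$ is $M_t=\sum_vx_v^t$. Let $T\le\infty$ be the first day with $|M_T|=N$. If $T\le k$, the surviving color \emph{wins by day $k$}.
\end{definition}

Throughout, $G\sim\mathbb G(N,p)$, the initial coloring is fixed with $M_0=\Delta\ge0$, and
\[q=1-p,\qquad d=Npq,\qquad\lambda=\Delta\sqrt{\frac{2p}{\pi q}}.\]
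We write $\varphi$ and $\Phi$ for the standard Gaussian density and distribution function.

The study of this model began with Benjamini, Chan, O'Donnell, Tamuz and Tan \cite{BCOTT16}. One line of work \cite{FKM20,CKLT23,Jaf25,KT25} treats leads of order $\sqrt N$ in ever sparser graphs. Its strongest result is due to Goel and Sah \cite{GS26}: if $Np\ge N^\eps$, such a lead wins in $O(1/\eps)$ days with probability $1-o(1)$. A second line, started by Tran and Vu \cite{TV20} and continued in \cite{BD22,TV23,Jaf25,KT25}, asks how small a winning lead can be. In the dense case Sah and Sawhney found the limiting law of the winner.

\begin{theorem}[\cite{SS21}]\label{thm:SS}
There is $c>0$ with the following property. Let $N=2n+\Delta$, $\Delta\le(\log n)^{1/4}$ and $p,q\ge(\log n)^{-1/16}$. With probability $1-O(n^{-c})$, some color leads on day one and wins by day three. Red wins by day three with probability $\Phi(\lambda)+O(n^{-c})$.
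\end{theorem}

We determine the size of these errors. It turns out that the Gaussian formula is much more accurate than the bound of three days.

\begin{theorem}\label{thm:winner}
Fix $\eps>0$ and suppose $d\ge N^\eps$. Uniformly in $\Delta$,
\[\P[\text{red wins}]=\Phi(\lambda)+O(1/d),\]
and with probability $1-O(d^{-1/2})$ some color leads on day one and wins. More precisely,
\begin{equation}\label{eq:main}
\P[\text{red wins}]=\Phi(\lambda)-\varphi(\lambda)\bigg(\frac{(\pi-3)\lambda^3}{12N}+O\Big(\frac{1+\lambda^2}d\Big)\bigg)+O(d^{-5/4}).
\end{equation}
In particular, $\Phi(\lambda)-\P[\text{red wins}]=\Theta(1/N)$ for every fixed $p$ and every sufficiently large fixed $\Delta$.
\end{theorem}

\begin{theorem}\label{thm:time}
There are positive absolute constants $\gamma_1=\sqrt{2/\pi}\,e^{-1/\pi},\gamma_2,\gamma_3,\dots$ with the following property. Fix $\eps>0$ and $k\ge3$, suppose $d\ge N^\eps$, $q\ge\eps$ and $\lambda\le1/\eps$, and put
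\[w_k=\frac{\sqrt{2N\log N}}{\gamma_1\cdots\gamma_{k-2}}\Big(\frac q{Np}\Big)^{(k-1)/2}.\]
If $k=3$ or $p\to0$, then
\[\P[T>k]\sim\Phi(\lambda+w_k)-\Phi(\lambda-w_k),\qquad\P[T>k,\ \text{red wins}]\sim\Phi(\lambda)-\Phi(\lambda-w_k).\]
In all cases these formulas hold up to constant factors.
\end{theorem}

Here $\sim$ means that the ratio tends to $1$, even when both sides tend to $0$. For fixed $p$ and $\Delta$ we get $\P[T>k]=\Theta(N^{1-k/2}\sqrt{\log N})$, and
\[\P[\text{red wins by day three}]=\Phi(\lambda)-(1+o(1))\,e^{1/\pi-\lambda^2/2}\,\frac qp\sqrt{\frac{\log N}{2N}}.\]
Thus Theorem~\ref{thm:SS} is false with $c=1/2$. It is true for every $c<1/2$, by Theorem~\ref{thm:winner} and \eqref{eq:three} below. We can also identify the full range of densities in which its conclusion is valid.

\begin{corollary}\label{cor:range}
Let $N\to\infty$ through even values, and let $p=p(N)\in(0,1)$. The probability that some color leads on day one and wins by day three tends to $1$, uniformly in $\Delta$, if and only if
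\[p\sqrt{N/\log N}\to\infty\qquad\text{and}\qquad qN^{3/2}\to\infty.\]
In that case red wins by day three with probability $\Phi(\lambda)+o(1)$.
\end{corollary}

\begin{remark}
We prove that the error $O(1/d)$ is attained only for fixed $p$. We do not determine the winner when $Np=N^{o(1)}$, where the number of days is unbounded.
\end{remark}

\subsection{Strategy}
Section~\ref{sec:one} gives an Edgeworth expansion for $M_1$. Following Berkowitz and Devlin \cite{BD22}, we expand each $x_v^1$ in the $p$-biased Fourier basis. We then view the moment generating function as a polymer partition function, which controls all cumulants at once.

Section~\ref{sec:later} treats the later days by revealing degrees and applying graph enumeration, which is the method of \cite{SS21}. Goel and Sah \cite{GS26} extended that method to any bounded number of days. They use opinion histories, a tilted independent model, a conditioned Gaussian recursion and the color-flip symmetry, and so do we. (A related recursion on trees appears in \cite{KM11}.) They prove concentration of the sizes of the history classes. We need instead a local limit theorem with relative error $O(d^{-1/2})$, which is smaller than the error term in the enumeration formulas themselves. We therefore show that this error term is close to a symmetric polynomial of bounded degree, and deduce that it is almost constant on typical degree sequences.

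Section~\ref{sec:finish} assembles the proofs. A lead is multiplied each day by about $\gamma_t\sqrt{Np/q}$, so the leader of day one is overturned with probability $O(d^{-1/2})$. The two directions of overturning cancel to first order, which leaves $O(1/d)$.

\subsection{Notation}
We assume $d\ge N^\eps$ unless stated otherwise, and take $N$ large. Constants $c,C$ and implied constants may depend on $\eps$ and on the bounded number of days considered. An event holds \emph{with overwhelming probability} (wop) if it fails with probability $\negl$, and we call such quantities \emph{negligible}. We set $\sgn0=0$, and $|\cdot|$ is the Euclidean norm of a vector or of the entries of a matrix.

\section{The first day}\label{sec:one}
This section proves the following expansion.

\begin{theorem}\label{thm:one}
If $\lambda\le(\log N)^2$, then
\begin{equation}\label{eq:one-sign}
\frac{1+\E\sgn M_1}2=\Phi(\lambda)-\varphi(\lambda)\bigg(\frac{(\pi-3)\lambda^3}{12N}+O\Big(\frac{1+\lambda^2}d\Big)\bigg)+O(N^{-3/2}).
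\end{equation}
Moreover, for all $m\equiv N\pmod2$,
\begin{equation}\label{eq:one-local}
\P[M_1=m]=\frac2{\sqrt N}\Big(\varphi\Big(\frac m{\sqrt N}-\lambda\Big)+O(d^{-3/4})\Big).
\end{equation}
\end{theorem}

\subsection{Cumulant estimates}
Let $\kappa_j$ be the $j$th cumulant of $M_1$. The first four are computed in Appendix~\ref{app:binomial}.

\begin{lemma}\label{lem:cumulants}
Suppose only that $d\to\infty$ and $\lambda\le d^{1/10}$. Then
\begin{align*}
\kappa_1&=\lambda\sqrt N\Big(1-\frac{\pi\lambda^2}{12N}+O\Big(\frac{1+\lambda}d\Big)\Big),&\kappa_2&=N-\lambda^2+O\Big(\frac{(1+\lambda)N}d\Big),\\
\kappa_3&=-2\lambda\sqrt N+O(N/\sqrt d),&\kappa_4&=-2N+O(N/\sqrt d).
\end{align*}
Also, changing a given entry $A_{uv}$ changes $x_v^1$ with probability $\Theta(d^{-1/2})$.
\end{lemma}

For the higher cumulants we use two standard results. The first is Finner's inequality \cite{Fin92}. If $F_i\ge0$ are functions on a product of finite measure spaces, and every coordinate is an argument of exactly two of them, then $\int\prod_iF_i\le\prod_i\|F_i\|_2$. Each norm is taken over the arguments of $F_i$, and for probability spaces ``at most two'' suffices. The second is the Koteck\'y--Preiss criterion \cite{KP86}. If complex weights $\varrho(U)$ on the nonempty subsets of a finite set satisfy $\sum_{U\ni v}|\varrho(U)|e^{|U|}\le1$ for all $v$, then $\sum\prod_i\varrho(U_i)\ne0$, the sum being over all families of disjoint subsets.

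\begin{lemma}\label{lem:zero-free}
There are absolute constants $c,C>0$ such that, for every $p\in(0,1)$ and $\Delta\le N/3$, the function $\log\E e^{zM_1}$ is analytic and bounded by $CN$ on $|z|\le c$. Hence $\kappa_j=O(N)$ for each fixed $j$.
\end{lemma}
\begin{proof}
Expand $x_v^1=\sum_S\hat f_v(S)\prod_{e\in S}\frac{A_e-p}{\sqrt{pq}}$, where $S$ runs over sets of pairs containing $v$. Put $\mu_v=\E x_v^1$ and $y_v=\sinh z/(\cosh z+\mu_v\sinh z)$, so that
\[e^{zx_v^1}=(\cosh z+\mu_v\sinh z)\big(1+y_v(x_v^1-\mu_v)\big).\]
Multiply over $v$ and take expectations. A term survives only if each pair is selected by both of its ends or by neither. Splitting the selected graph into components gives
\begin{equation}\label{eq:polymer}
\E e^{zM_1}=\Xi\prod_v(\cosh z+\mu_v\sinh z),\qquad\Xi=\sum_{\{U_i\}\text{ disjoint}}\ \prod_i\Big(w(U_i)\prod_{v\in U_i}y_v\Big).
\end{equation}
Here $|U_i|\ge2$ and $w(U)=\sum_H\prod_{v\in U}\hat f_v(H_v)$, where $H$ runs over connected graphs on $U$ and $H_v$ is the set of edges of $H$ at $v$.

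We claim that $\sum_{U\ni v,\,|U|=j}|w(U)|\le C^j$. Finner's inequality and Parseval's identity give $|w(U)|\le1$, which suffices for $j>N/8$. For $j\le N/8$, choose a spanning tree $\mathcal T$ of $H$ and apply Finner's inequality to the remaining pairs:
\[|w(U)|\le\sum_{\mathcal T}\prod_{v\in U}\bigg(\sum_{\mathcal T_v\subseteq S\subseteq\binom U2}\hat f_v(S)^2\bigg)^{1/2}.\]
The coefficient $\hat f_v(S)$ depends only on how many pairs of $S$ lead to each color. Suppose a color has $n'$ vertices other than $v$, of which $j'\le n'/2$ lie in $U$ and $r$ are neighbors of $v$ in $\mathcal T$. The proportion of its $s$-subsets that lie in $U$ and contain these neighbors is
\[\binom{j'-r}{s-r}\Big/\binom{n'}s\le2^{r-s}\binom sr\Big/\binom{n'}r\le(2r/n')^r.\]
By Parseval, the inner sum is therefore at most $(Cr_v/N)^{r_v}$, where $r_v=|\mathcal T_v|$. There are $(j-2)!/\prod_v(r_v-1)!$ trees with degrees $(r_v)$, and $\sum_{r\ge1}(Cr)^{r/2}/(r-1)!$ converges. Thus $|w(U)|\le C^j(j-2)!\,N^{1-j}$, which proves the claim.

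Since $y_v=O(|z|)$, the Koteck\'y--Preiss criterion shows that $\E e^{zM_1}\ne0$ on a fixed disc. The real part of its logarithm is at most $|z|N$, so the Borel--Carath\'eodory inequality gives the bound on a smaller disc.
\end{proof}

\subsection{Fourier inversion}
\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\phi(t)=\E e^{itM_1}$. Fix $\lfloor N/4\rfloor$ disjoint pairs $uv$, and condition on all other entries of $A$. By Lemma~\ref{lem:cumulants}, with probability $\Theta(d^{-1/2})$ the entry $A_{uv}$ affects exactly one of $x_u^1$ and $x_v^1$. In that case the conditional characteristic function of $x_u^1+x_v^1$ has squared modulus $1-4pq\sin^2t$. Each conditioned entry meets at most two of the pairs, so Finner's inequality gives
\[|\phi(t)|\le\exp(-ct^2\sqrt d)\qquad(|t|\le\pi/2).\]
This is negligible for $|t|\ge c$. Put $a=\kappa_1/\sqrt{\kappa_2}$ and $k_j=\kappa_j/\kappa_2^{j/2}$. For $|s|\le c\sqrt N$, Lemma~\ref{lem:zero-free} gives
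\[\phi(s/\sqrt{\kappa_2})=e^{ias-s^2/2}\Big(1+\frac{k_3(is)^3}6+\frac{k_4(is)^4}{24}+\frac{k_3^2(is)^6}{72}\Big)+O(N^{-3/2}|s|^5e^{-s^2/4}).\]
Inserting this in $\P[M_1=m]=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-imt}\phi(t)\,dt$ and using Lemma~\ref{lem:cumulants} proves \eqref{eq:one-local}.

Next, $\sgn m=\frac1\pi\int_{-\pi/2}^{\pi/2}\sin(mt)K(t)\,dt$, where $K(t)=\cot t$ for even $m$ and $K(t)=1/\sin t$ for odd $m$. In both cases $K(t)=1/t+c't+O(|t|^3)$ for a constant $c'$. Hence
\[\frac{1+\E\sgn M_1}2=\Phi(a)+\frac{k_3}6\Phi^{(3)}(a)+\frac{k_4}{24}\Phi^{(4)}(a)+\frac{k_3^2}{72}\Phi^{(6)}(a)+O\Big(\frac{|\Phi''(a)|}N+N^{-3/2}\Big).\]
By Lemma~\ref{lem:cumulants}, $a=\lambda+(\frac12-\frac\pi{12})\lambda^3/N+O((1+\lambda^2)/d)$. Up to the errors allowed in \eqref{eq:one-sign}, the right side is therefore $\Phi(\lambda)+(\frac12-\frac\pi{12}-\frac13+\frac1{12})\lambda^3\varphi(\lambda)/N$, as claimed.
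\end{proof}

\section{Tracking the later days}\label{sec:later}
The goal of this section is Theorem~\ref{thm:step}, which describes one day of the process given the colorings on all previous days.

\subsection{Enumeration estimates}
A \emph{host} is a complete graph (one part) or a complete bipartite graph (two parts), with parts of size $\Theta(N)$. Let it have $e$ edges and degrees $k_v$, and let $\log N\le L\le(\log N)^{O(1)}$. An integer sequence $\D=(D_v)$ is \emph{$L$-regular} if $|D_v-pk_v|\le L\sqrt d$ for all $v$, and its sum is even (one part) or its sums on the two parts agree (two parts). Let $Z(\D)$ count the subgraphs of the host with these degrees. Put $m=\frac12\sum_vD_v$ and $\mu=m/e$, and let $\sigma_i$ be the average of $(D_v-\mu k_v)^2/(\mu(1-\mu)k_v)$ over the $i$th part.

\begin{theorem}[\cite{MW90,CGM08,LW24,LW23}]\label{thm:enum}
Uniformly over $L$-regular sequences,
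\[Z(\D)=C_m\prod_v\binom{k_v}{D_v}\exp\big(F(\D)+\Err(\D)\big),\qquad\Err(\D)=O(N^{-c}).\]
For one part, $C_m=\binom em/\binom{2e}{2m}$ and $F=\frac14(1-\sigma_1^2)$. For two parts, $C_m=1/\binom em$ and $F=-\frac12(1-\sigma_1)(1-\sigma_2)$.
\end{theorem}

The formula is invariant under complementation. The first two references cover $pq=\Omega(1)$ (see also the statements in \cite[Appendix~B]{SS21}), and the main theorems of the last two cover small $p$. Note that $F=O(L^4)$. The next two statements are proved in Appendix~\ref{app:enum}. The first is our main new tool, and the second is a variant of a tail bound in \cite[Appendix~B]{SS21}.

\begin{proposition}\label{prop:lipschitz}
For $L$-regular $\D$ and $\D'$ we have $|\Err(\D)-\Err(\D')|\le N^{-c}\|\D-\D'\|_1/(N\sqrt d)$.
\end{proposition}

\begin{lemma}\label{lem:neighborhood}
Fix a vertex $v$ and a set $S$ of its neighbors in the host. In a uniformly random subgraph with a given $L$-regular degree sequence, wop the number of neighbors of $v$ in $S$ is within $L^{5/2}\sqrt d$ of $p|S|$.
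\end{lemma}

\subsection{Histories and degree parameters}
Let $\A_t=\{\pm1\}^{\{0,\dots,t\}}$. For $a\in\A_t$, let $V_a$ be the set of vertices with $(x_v^0,\dots,x_v^t)=a$, and put $n_a=|V_a|$ and $\nu_a=n_a/N$. We write $a+$ and $a-$ for the two extensions of $a$ to $\A_{t+1}$. The \emph{state} $\n^t=(n_a)_{a\in\A_t}$ determines all earlier states, and $M_r=\sum_aa_rn_a$ for $r\le t$. Define
\[g=\sqrt{Np/q}=\sqrt d/q,\qquad\theta_r=gM_r/N=pM_r/\sqrt d,\qquad u_r=(b_r\sqrt{\nu_b})_{b\in\A_t}.\]
When all $\nu_b$ are positive, $u_0,\dots,u_t$ are linearly independent unit vectors.

For $v\in V_a$, let $D_{v,b}$ be its number of neighbors in $V_b$, and put
\[n_{ab}=n_b-1_{a=b},\qquad Y_{v,b}=\frac{D_{v,b}-pn_{ab}}{\sqrt{d\nu_b}},\qquad s_{ab}=\frac1{N\sqrt{\nu_a}}\sum_{v\in V_a}Y_{v,b}.\]
The matrix $s$ records the edge counts between classes and is symmetric. The color of $v$ on day $r+1$ is the sign of
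\begin{equation}\label{eq:field}
\sum_bb_rD_{v,b}+\frac{a_r}2=\sqrt d\,\big(\langle u_r,Y_v\rangle+\theta_r\big)+O(1).
\end{equation}
Let $K_a\subseteq\mathbb Z^{\A_t}$ be the set of degree vectors for which the left side has sign $a_{r+1}$ for all $r<t$. Let $\iota$ be the indicator that it is positive for $r=t$. By induction on $r$, a partition $(V_a)$ consistent with $x^0$ is the true partition by histories exactly when $D_v\in K_a$ for all $a$ and $v\in V_a$.

\begin{lemma}\label{lem:regular}
Fix $t$ and $c>0$, and let $L_t=(\log N)^{3^t}$. There is a constant $C_0$ such that wop the following holds. If $\nu_a\ge c$ for all $a\in\A_t$, then $|s|\le C_0$, and for all $v$ and $b$,
\[|Y_{v,b}|\le L_t,\qquad|(Ax^{t+1})_v-pM_{t+1}|\le L_{t+1}\sqrt d.\]
\end{lemma}
\begin{proof}
By Bernstein's inequality and a union bound, wop the number of edges between any two vertex sets is within $CN\sqrt d$ of its mean. This bounds $s$. Bernstein's inequality also bounds $Y$ when $t=0$. Given the partition on day $t$ and all $D_{v,b}$, the graphs inside and between the classes are uniform with prescribed degrees, and the next partition is determined. Applying Lemma~\ref{lem:neighborhood} to its classes gives the last inequality, and also the bound on $Y$ for day $t+1$.
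\end{proof}

\subsection{Independent models}
We begin with the Gaussian limit. Regard $\nu$ and $\theta=(\theta_0,\dots,\theta_t)$ as free parameters, and let $Y$ be a standard Gaussian vector in $\mathbb R^{\A_t}$. For a square matrix $\beta$ with rows $\beta_a$, define
\begin{gather*}
K_a^\infty=\{Y:a_{r+1}(\langle u_r,Y\rangle+\theta_r)>0\text{ for all }r<t\},\\
\Lambda^\infty(\beta)=\sum_a\nu_a\log\E\big[e^{\langle\beta_a,Y\rangle/\sqrt{\nu_a}};K_a^\infty\big].
\end{gather*}
The $a$th \emph{tilted law} is $\mathcal N(\beta_a/\sqrt{\nu_a},I)$ conditioned on $K_a^\infty$. The Hessian of $\Lambda^\infty$ is block diagonal, and its blocks are the covariance matrices of these laws. Since $K_a^\infty$ is convex, the Brascamp--Lieb variance inequality \cite{BL76} gives
\begin{equation}\label{eq:BL}
0\prec\nabla^2\Lambda^\infty\preceq I.
\end{equation}

\begin{lemma}\label{lem:gaussian}
For positive $\nu$ and $\theta=0$, the equation $\nabla\Lambda^\infty(\beta)=\beta+\beta^{\mathsf T}$ has a unique solution. The solution is nondegenerate, so it extends smoothly to nearby $(\nu,\theta)$.
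\end{lemma}
\begin{proof}
Let $\Omega$ be the set of matrices whose $a$th row lies in $K_a^\infty$ for each $a$. By the standard theory of exponential families, $\nabla\Lambda^\infty$ is a diffeomorphism onto $\Omega$, and the Legendre transform $\Lambda^*$ tends to infinity at $\partial\Omega$. The set $\Omega$ contains the symmetric matrix
\[s_{ab}=(\nu_a\nu_b)^{-1/2}\sum_{i=1}^ti\,(a_{i-1}b_i+a_ib_{i-1}),\]
because $\langle u_r,s_a\rangle$ is a positive multiple of $ra_{r-1}+(r+1)a_{r+1}$. By \eqref{eq:BL}, the function $\Lambda^*(s)-|s|^2/4$ is strongly convex. It therefore has exactly one critical point among the symmetric matrices in $\Omega$. With $\beta=\nabla\Lambda^*(s)$, the critical point equation is the stated one.

For nondegeneracy, suppose $\sigma=(\nabla^2\Lambda^\infty)\xi=\xi+\xi^{\mathsf T}$. Then \eqref{eq:BL} gives $|\sigma|^2\le\langle\sigma,\xi\rangle=|\sigma|^2/2$, so $\sigma=\xi=0$.
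\end{proof}

At this solution, which does not depend on $\theta_t$, let $\Pi_a(\nu,\theta)$ be the probability that $\langle u_t,Y\rangle+\theta_t>0$ under the $a$th tilted law. As the $u_r$ are independent, $\Pi_a$ is smooth, lies in $(0,1)$, and has $\partial_{\theta_t}\Pi_a>0$. Starting from $\bar\nu^0=(\frac12,\frac12)$, define
\begin{gather*}
\bar\nu^{t+1}_{a+}=\bar\nu^t_a\,\Pi_a(\bar\nu^t,0),\qquad\bar\nu^{t+1}_{a-}=\bar\nu_a^t-\bar\nu^{t+1}_{a+},\\
\alpha_{t,r}=2\sum_a\bar\nu_a^t\,\partial_{\theta_r}\Pi_a(\bar\nu^t,0),\qquad\gamma_t=\alpha_{t,t}>0.
\end{gather*}
Uniqueness implies $\bar\nu^t_{-a}=\bar\nu^t_a$.

The first two days are explicit. For $t=0$ we have $\beta=0$ and $\Pi_a=\Phi(\theta_0)$. For $t=1$ we have $\bar\nu_a^1=1/4$, so $u_0$, $u_1$ and $u=(\frac12,\frac12,\frac12,\frac12)$ are orthonormal. For a standard Gaussian $X$, write $\E[X\mid a_1(X+\theta_0)>0]=c_0+c_1a_1$; thus $c_1=\sqrt{2/\pi}$ at $\theta_0=0$. Take $\beta=u_0(c_0u+c_1u_1)^{\mathsf T}$. The $a$th tilted law then has mean $a_0(c_0u+c_1u_1)+(c_0+c_1a_1)u_0$, so $\beta$ solves the equation, and $\Pi_a=\Phi(\theta_1+c_1a_0)$. Therefore
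\begin{equation}\label{eq:constants}
\gamma_0=\sqrt{2/\pi},\qquad\gamma_1=\sqrt{2/\pi}\,e^{-1/\pi},\qquad\alpha_{1,0}=0.
\end{equation}

We turn to the binomial model, in which we allow $\n\in\mathbb R^{\A_t}$ to have real entries with sum $N$.

\begin{definition}
Let $\delta'=d^{-1/2}+|\nu-\bar\nu^t|+\max_{r<t}|\theta_r|$ and $\delta=\delta'+|\theta_t|$. The state $\n$ is \emph{central} if $\delta'\le d^{-1/5}$, and \emph{quiet} if $\delta\le d^{-1/5}$.
\end{definition}

Put $L=L_t$. Fix a smooth function $\vartheta:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $D\in\mathbb Z^{\A_t}$, with $Y$ defined from $D$ as before, let
\begin{gather*}
W_a(D)=\prod_b\binom{n_{ab}}{D_b}p^{D_b}q^{n_{ab}-D_b}\vartheta(Y_b/L),\\
\Lambda(\beta)=\sum_a\nu_a\log\sum_{D\in K_a}W_a(D)e^{\langle\beta_a,Y\rangle/\sqrt{\nu_a}}.
\end{gather*}
Let $Q_\beta$ be the measure under which the $D_v$ are independent, with law proportional to the summands of the inner sum when $v\in V_a$. The mean of $s$ under $Q_\beta$ is $\nabla\Lambda(\beta)$. Finally, with $\operatorname{KL}$ the binary relative entropy, let
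\[J(s)=\frac1{2N}\sum_{a,b}n_an_{ab}\operatorname{KL}\Big(p+\frac{N\sqrt{d\nu_a\nu_b}\,s_{ab}}{n_an_{ab}}\,\Big\|\,p\Big).\]
By Taylor expansion, $J(s)-|s|^2/4$ and its derivatives in $(s,\nu)$ are $O(d^{-1/2})$ for bounded $s$. The following comparison is proved in Appendix~\ref{app:binomial}. Derivatives in $n_b$ are taken with $N$ and $p$ fixed.

\begin{lemma}\label{lem:compare}
For central $\n$ and bounded $\beta$, the moments of $(Y,\iota)$ under $Q_\beta$ are within $O(d^{-1/2})$ of their Gaussian counterparts. The equation
\begin{equation}\label{eq:saddle}
\nabla J(\nabla\Lambda(\beta))=\tfrac12(\beta+\beta^{\mathsf T})
\end{equation}
has a locally unique solution $\beta^*$ within $O(d^{-1/2})$ of the Gaussian solution, and $s^*=\nabla\Lambda(\beta^*)$ is symmetric. Let $\pi_a(\n)$ be the $Q_{\beta^*}$-probability that $\iota=1$ in class $a$. For quiet $\n$,
\begin{equation}\label{eq:derivative}
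\pi_a=\Pi_a(\nu,\theta)+O(d^{-1/2}),\qquad\frac{\partial\pi_a}{\partial n_b}=\frac gN\Big(\sum_{r\le t}b_r\,\partial_{\theta_r}\Pi_a(\nu,\theta)+O(d^{-1/2})\Big).
\end{equation}
\end{lemma}

\subsection{A local limit theorem for one day}
Write $\varphi_\Sigma$ for the density of $\mathcal N(0,\Sigma)$.

\begin{theorem}\label{thm:step}
Fix $t\ge0$. There is a positive definite matrix $\Sigma_t$, depending only on $t$, such that the following statements hold conditionally on $\n^t=\n$, for all $\n$ outside a set of negligible probability.

\emph{(a)} If $\n$ is quiet, put $\zeta_a=(n_{a+}-n_a\pi_a(\n))/\sqrt N$. Then $|\zeta|\le\log N$ wop, and each value of $\n^{t+1}$ with $|\zeta|\le\log N$ has probability
\[N^{-|\A_t|/2}\varphi_{\Sigma_t}(\zeta)\big(1+O(\delta(1+|\zeta|^3))\big)+\negl.\]

\emph{(b)} If $\n$ is central, then $\P[T>t+1]\le N\exp(-\theta_t^2/2+O(1+|\theta_t|))+\negl$. If in addition $|\theta_t|\le(1-c)\sqrt{2\log N}$ for a fixed $c>0$, then $T>t+1$ wop.

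\emph{(c)} There is a constant $C$ such that, if $\n$ is central and $\min(|\theta_t|,1)\ge C(\delta'+d^{-1/3})$, then wop the leader of day $t$ wins by day $t+2$.
\end{theorem}

The proof occupies the rest of this section.

\subsubsection{Passing to the independent model}
Condition on a particular history partition with sizes $\n$; all choices are equivalent under relabeling. Enlarge $C_0$ so that $C_0>|s^*|+1$. Let $\widetilde\P$ be the law of the array $(D_v)$, reweighted by $1_{|s|\le C_0}\prod_{v,b}\vartheta(Y_{v,b}/L)$ and normalized. By Lemma~\ref{lem:regular} and Markov's inequality, this changes the law negligibly for all $\n$ outside a negligible set. So we may work with $\widetilde\P$.

Call $s$ \emph{admissible} if it is symmetric, $|s|\le C_0$, and it corresponds to integer edge counts. Apply Theorem~\ref{thm:enum} inside each class and between each two classes. The probability of a degree sequence on such a host is the product of the binomial probabilities of its degrees, times $e^{F+\Err}$, times
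\[\frac{\P[\Bin(e,p)=m]}{\P[\Bin(2e,p)=2m]}\qquad\text{or}\qquad\frac1{\P[\Bin(e,p)=m]},\]
respectively. By Stirling's formula, the product of these last factors is proportional to $\exp(NJ(s)+O(|s-s^*|+1/N))$. Write $Q=Q_{\beta^*}$. On arrays with admissible $s$ we obtain
\begin{equation}\label{eq:density}
\frac{d\widetilde\P}{dQ}\propto\exp\big(N[J(s)-J(s^*)-\langle\beta^*,s-s^*\rangle]+R\big),
\end{equation}
where $R=\sum_{\text{hosts}}(F+\Err)+O(|s-s^*|+1/N)=O(L^4)$. By \eqref{eq:saddle}, the expression in square brackets has no linear term on symmetric matrices. It thus equals $(\frac14+O(d^{-1/2}))|s-s^*|^2$.

\subsubsection{Independent sums}
Let $z$ denote either $s$ or, when $\n$ is quiet, the longer vector $(s,(n_{a+}/N)_a)$. Under $Q$, the vector $Nz$ is a sum of independent lattice vectors. They are identically distributed within a class, and different classes occupy different coordinates. Let $z^*$ and $\mathsf H/N$ be the mean and covariance of $z$. By Lemma~\ref{lem:compare}, $\mathsf H$ and $\mathsf H^{-1}$ are bounded.

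Let $z_0$ be a lattice point with $|z_0-z^*|\le2L^4/\sqrt N$, and put $\rho=|z_0-z^*|+N^{-1/2}$. The inverse function theorem gives an exponential tilt $Q^{z_0}$ of $Q$, with parameter $O(\rho)$, under which $z$ has mean $z_0$. We claim that
\begin{equation}\label{eq:llt}
Q^{z_0}[z=z_0]=\varpi\,(1+O(\rho)),
\end{equation}
where $\varpi\ge N^{-O(1)}$ does not depend on $z_0$. We claim also that all atoms of the sum are $O(\varpi)$, even after deleting up to two thirds of each class.

Indeed, the law of $Y_v$ dominates a constant multiple of the uniform law on the lattice points of a cube of constant size and bounded position. In the quiet case there is such a cube for each value of $\iota$. Hence the characteristic function $\phi$ of one summand satisfies $|\phi(\xi)|\le1-c\min(1,|\xi|^2)$ on its fundamental domain. Also $\int|\phi|^2=O(1)$ there by Parseval, and the third moments are bounded. Fourier inversion now gives the Gaussian local approximation, with error $O(N^{-1/2})$ times its maximum. The tilt changes $\mathsf H$ by $O(\rho)$, so both claims follow.

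\subsubsection{Removing the correction}
There is a number $R^*=O(L^4)$, depending only on $\n$, such that for every $z_0$ as above with admissible $s$,
\begin{equation}\label{eq:R}
\E_{Q^{z_0}}\big[\,|e^{R-R^*}-1|\ \big|\ z=z_0\big]=O(\rho).
\end{equation}
To prove this, call an array \emph{typical} if, for all $a$ and $b$, the empirical distribution function of $(Y_{v,b})_{v\in V_a}$ is uniformly within $L^5/\sqrt N$ of its $Q$-expectation. By Hoeffding's inequality and \eqref{eq:llt}, atypical arrays have conditional probability at most $e^{-cL^{10}}$. Since $R=O(L^4)$, they contribute negligibly.

For two typical arrays, the sorted degree sequences of any host are within $O(L^6\sqrt{Nd})$ in $\ell^1$. The function $\Err$ is invariant under permutations of each part. So by Proposition~\ref{prop:lipschitz} it varies by $o(N^{-1/2})$ over typical arrays.

Each $F$ is a function of $s$ and of the second moments $m_{ab}=N^{-1}\sum_{v\in V_a}Y_{v,b}^2$, with bounded gradient on bounded sets. On typical arrays $m_{ab}-\E_Qm_{ab}=O(L^7/\sqrt N)$. Thus for a suitable $R^*$, on typical arrays,
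\[|R-R^*|\le C\Big(\rho+\sum_{a,b}|m_{ab}-\E_Qm_{ab}|\Big)=o(1).\]
The tilt moves the mean of $m_{ab}$ by $O(\rho)$. Now split $V_a$ into two halves. The centered contribution of either half to $m_{ab}$ has absolute mean $O(N^{-1/2})$. By the bound on atoms, conditioning on $z=z_0$ multiplies the law of that half by a bounded density. This proves \eqref{eq:R}.

\subsubsection{Localizing the edge counts}
Let $s_0$ be admissible, and put $\sigma=s_0-s^*$. By Chernoff's bound, \eqref{eq:BL} and Lemma~\ref{lem:compare},
\[Q[s=s_0]\le\exp\big(N[\Lambda(\beta^*+\sigma)-\Lambda(\beta^*)-\langle\sigma,s_0\rangle]\big)\le\exp\big(-(\tfrac12-o(1))N|\sigma|^2\big).\]
So the total weight of $s_0$ in \eqref{eq:density} is at most $\exp(O(L^4)-N|\sigma|^2/5)$. By \eqref{eq:llt}, the admissible matrix nearest to $s^*$ has weight at least $e^{-O(L^4)}$. Therefore $|s-s^*|\le L^3/\sqrt N$ wop.

It follows that, up to a negligible error, $\widetilde\P$ is at most a constant times a mixture of the laws $Q^{s_0}[\,\cdot\mid s=s_0]$ with $|s_0-s^*|\le L^3/\sqrt N$. By \eqref{eq:llt} and the bound on atoms, we obtain the following transfer principle.

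\begin{itemize}
\item[$(*)$] An event that is negligible under all these $Q^{s_0}$ is negligible under $\widetilde\P$. An event depending on a single $D_v$ has $\widetilde\P$-probability at most $C$ times its largest $Q^{s_0}$-probability, plus a negligible term.
\end{itemize}

\subsubsection{Completing the proof}
For (a), take $z$ to be the longer vector and write $\xi=\sqrt N(z-z^*)=(\xi_s,\zeta)$. By $(*)$ and Hoeffding's inequality we may restrict to $|\xi_s|\le L^3$ and $|\zeta|\le L^4$. Undoing the tilt gives
\[Q[z=z_0]=Q^{z_0}[z=z_0]\exp\big(-\tfrac12\langle\xi,\mathsf H^{-1}\xi\rangle+O(|\xi|^3/\sqrt N)\big),\]
where $\xi$ corresponds to $z_0$. By Lemma~\ref{lem:compare}, $\mathsf H$ is within $O(\delta)$ of its Gaussian counterpart $\mathsf H_t$ at $(\bar\nu^t,0)$. Combining this with \eqref{eq:density}, \eqref{eq:llt} and \eqref{eq:R}, we get
\[\widetilde\P[z=z_0]\propto\exp\big(-\tfrac12\langle\xi,\mathsf H_t^{-1}\xi\rangle+\tfrac14|\xi_s|^2\big)\big(1+O(\delta(1+|\xi|^3))\big).\]
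The $s$-block of $\mathsf H_t$ is at most $I$ by \eqref{eq:BL}, so $\langle\xi,\mathsf H_t^{-1}\xi\rangle\ge|\xi_s|^2$. Hence the exponent is a fixed negative definite form. The admissible $\xi_s$ form a translated lattice of mesh $O((Nd)^{-1/2})$ in the space of symmetric matrices. Summing over this lattice and normalizing proves (a).

For (b), Stirling's formula shows that under $Q^{s_0}$ a point of $K_a$ has mass at most $d^{-|\A_t|/2}\exp(-|Y|^2/2+O(1+|Y|))$. The matching lower bound holds when $|Y|\le L$. By \eqref{eq:field}, a given vertex therefore disagrees on day $t+1$ with the leader of day $t$ with probability at most $\exp(-\theta_t^2/2+O(1+|\theta_t|))$. The first claim follows from $(*)$ and a union bound.

Now let $|\theta_t|\le(1-c)\sqrt{2\log N}$. The sets $K_a$ cover $\mathbb Z^{\A_t}$. So for each sign, one of them contains a constant fraction of the lattice points with $|Y\mp(|\theta_t|+2)u_t|\le1$. Each vertex of that class takes the color $\pm$ with probability at least $N^{-1+c/2}$, independently. Thus both colors occur wop, by $(*)$.

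For (c), say $\theta_t>0$. Under each $Q^{s_0}$, Hoeffding's inequality gives, wop,
\[M_{t+1}/N=\sum_a\nu_a(2\Pi_a(\nu,\theta)-1)+O(d^{-1/3})\ge c\min(\theta_t,1)-O(\delta'+d^{-1/3}).\]
Here we used that the sum vanishes at $(\bar\nu^t,0)$ and has positive derivative in $\theta_t$. By $(*)$, wop $\theta_{t+1}\ge gd^{-1/3}>L_{t+1}$. Lemma~\ref{lem:regular} then shows that every vertex is red on day $t+2$. This proves Theorem~\ref{thm:step}.\qed

\section{Finishing the process}\label{sec:finish}
\subsection{Growth of the lead}\label{sub:growth}
Put $\eta=d^{-1/4}$, and assume $\Delta\le Nd^{-1/2}$ and $\theta_0\le\eta$. Fix $k\ge3$ and a horizon $k_0\ge k+4/\eps$. Let $\tau\ge1$ be the first day with $|\theta_\tau|>\eta$. For $t<\min(\tau,k_0)$ write
\begin{equation}\label{eq:recursion}
n_{a+}=n_a\pi_a(\n^t)+\sqrt N\zeta_{t+1,a},\qquad n_{a-}=n_a-n_{a+},
\end{equation}
and let $\Gamma=1+\max_t|\zeta_t|$. We shall also use \eqref{eq:recursion} as a deterministic recursion driven by arbitrary real $\zeta_t$ with $\Gamma=O(\log N)$. By \eqref{eq:derivative} and induction,
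\begin{equation}\label{eq:central}
\delta'(\n^t)=O\Big(d^{-1/2}\big(1+\max_{r\le t}|\zeta_r|\big)+\max_{r<t}|\theta_r|\Big)\qquad(t\le\tau).
\end{equation}
So the states are quiet before day $\tau$ and central on day $\tau$. In the random process, Theorem~\ref{thm:step}(a) gives $\Gamma\le1+\log N$ wop.

Let $\check\n$ be the color-reversed state, $\check n_a=n_{-a}$, and let $h_t=|\n^t-\check\n^t|$. Local uniqueness of $\beta^*$ gives the exact identity $\pi_{-a}(\check\n)=1-\pi_a(\n)$. Thus the noiseless recursion commutes with color reversal. Integrating \eqref{eq:derivative} along the segment from $\check\n^t$ to $\n^t$, on which $\delta\le\delta(\n^t)$, gives
\begin{align}
M_{t+1}&=g\sum_{r\le t}\big(\alpha_{t,r}+O(\delta(\n^t))\big)M_r+O(gd^{-1/2}h_t)+\sqrt NX_{t+1},\label{eq:lead}\\
h_{t+1}&=O\Big(g\sum_{r\le t}|M_r|+gd^{-1/2}h_t+\Gamma\sqrt N\Big),\label{eq:odd}
\end{align}
where $X_{t+1}=2\sum_a\zeta_{t+1,a}$. The error terms in \eqref{eq:lead} are determined by $\n^t$. Directly from the definition, $h_0=O(\Delta)$ and $h_1=O(\Delta+|M_1|)$.

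Note that $\gamma_0g\Delta=\lambda\sqrt N$. So for $\lambda\le(\log N)^2$,
\begin{equation}\label{eq:first}
M_1/\sqrt N=\lambda+X_1+O(d^{-1/3}).
\end{equation}
Comparison with \eqref{eq:one-local} shows that $X_1$ has variance $1$ when $\zeta_1\sim\mathcal N(0,\Sigma_0)$.

Let $C_*$ be a large constant. Call a day $t\le\min(\tau,k_0)$ \emph{decisive} if
\[|M_t|\ge C_*\Big(\sum_{r<t}|M_r|+d^{-1/2}h_t+\Gamma\sqrt N/g\Big).\]

\begin{lemma}\label{lem:decisive}
\emph{(i)} If a day $t<\min(\tau,k_0)$ is decisive, then so is day $t+1$, and $\frac12\le M_{t+1}/(\gamma_tgM_t)\le2$.

\emph{(ii)} Wop, if a day $t\le k$ is decisive, then its leader wins by day $\tau+2$.

\emph{(iii)} Suppose $q\ge\eps$ and $\lambda\le1/\eps$. If a day $t\le\min(\tau,k_0)$ is not decisive, then $M_r=O(\Gamma\sqrt N/g)$, and hence $\theta_r=o(\eta)$, for all $r\le t$.
\end{lemma}
\begin{proof}
In (i), the ratio bound follows from \eqref{eq:lead}, and \eqref{eq:odd} gives $h_{t+1}=O(g|M_t|)$. Every term in the condition for day $t+1$ is therefore $o(|M_{t+1}|)$.

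In (ii), the lead grows by a factor of at least $N^{\eps/3}$ each day until day $\tau$, so $\tau\le k_0$. Day $\tau$ is decisive, so $\max_{r<\tau}|\theta_r|\le\min(\eta,|\theta_\tau|/C_*)$. By \eqref{eq:central}, Theorem~\ref{thm:step}(c) applies.

In (iii), no earlier day is decisive, by (i), and $g=\Theta(\sqrt d)$. Induction using \eqref{eq:odd} gives $h_r=O(\Gamma\sqrt N)$ and $M_r=O(\Gamma\sqrt N/g)$.
\end{proof}

\subsection{The winner}
\begin{proof}[Proof of Theorem~\ref{thm:winner}]
Suppose first that $\lambda>(\log N)^2$. The dynamics is monotone in the initial coloring, so we may take the least such $\Delta$ of the correct parity. Then Section~\ref{sub:growth} applies and day zero is decisive wop. Hence wop red leads on day one and wins. From now on $\lambda\le(\log N)^2$.

Put $y=gM_1/\sqrt N$ and $U=1+\lambda+|y|+|\zeta_1|$. If $|y|\ge(\log N)^3$, then wop day one is decisive. Otherwise $\tau\ge2$ and $\delta(\n^1)=O(Ud^{-1/2})$. Since $\alpha_{1,0}=0$ by \eqref{eq:constants}, equation \eqref{eq:lead} gives
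\[M_2/\sqrt N=\gamma_1y+X_2+O(U^2d^{-1/2}).\]
Let $\sigma^2$ be the variance of $X_2$ when $\zeta_2\sim\mathcal N(0,\Sigma_1)$. Summing Theorem~\ref{thm:step}(a) over the less likely of the two half-spaces gives
\[\P[M_2>0\mid\n^1]=\Phi(\gamma_1y/\sigma)+O(U^2d^{-1/2}e^{-cy^2})+\negl.\]

If day two is not decisive, then \eqref{eq:odd} gives $|M_2|/\sqrt N=O((U+\Gamma)d^{-1/2})$. This confines $X_2$ to an interval of that length around $-\gamma_1y+o(1)$, and the length is at least the lattice spacing. By Theorem~\ref{thm:step}(a), the conditional mass function of each $\zeta_{t+1}$ is at most $CN^{-|\A_t|/2}e^{-c|\zeta_{t+1}|^2}$, up to negligible terms. Splitting according to the integer part of $\max_{t\ge2}|\zeta_t|$ shows that this event has conditional probability $O(Ud^{-1/2}e^{-cy^2})+\negl$. By Lemma~\ref{lem:decisive}(ii), outside a negligible set of states,
\begin{equation}\label{eq:conditional}
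\P[\text{red wins}\mid\n^1]=\Phi(\gamma_1y/\sigma)+O(U^2d^{-1/2}e^{-cy^2})+\negl.
\end{equation}
The same holds for blue with $-y$ in place of $y$.

We now average over $\n^1$. For $|m|\le(\log N)^3\sqrt N/g$, Theorem~\ref{thm:step}(a) and \eqref{eq:first} give
\[\E[1+|\zeta_1|^2;\,M_1=m]=O\big((1+\lambda^2)\varphi(\lambda)/\sqrt N\big)+\negl.\]
Since $\sum_me^{-cg^2m^2/N}=O(1+\sqrt N/g)=O(\sqrt{N/d})$, it follows that
\begin{equation}\label{eq:average}
\E[U^2e^{-cy^2}]=O\big((1+\lambda^2)\varphi(\lambda)d^{-1/2}\big)+\negl.
\end{equation}
Together with \eqref{eq:conditional}, this proves the claim about the leader of day one.

The function $f(y)=\Phi(\gamma_1y/\sigma)-\frac12(1+\sgn y)$ is odd, and $|f(y)|\le e^{-cy^2}$. In the above range of $m$, \eqref{eq:one-local} gives
\[\P[M_1=m]-\P[M_1=-m]=O\big(\lambda\varphi(\lambda)|m|/N+N^{-1/2}d^{-3/4}\big).\]
Pairing $m$ with $-m$ and using $g\ge\sqrt d$, we get $\E f(y)=O(\lambda\varphi(\lambda)/d+d^{-5/4})$. By \eqref{eq:conditional} and \eqref{eq:average},
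\[\P[\text{red wins}]=\frac{1+\E\sgn M_1}2+O\Big(\frac{(1+\lambda^2)\varphi(\lambda)}d+d^{-5/4}\Big).\]
Now \eqref{eq:one-sign} gives \eqref{eq:main}.
\end{proof}

\subsection{The number of days}
\begin{proof}[Proof of Theorem~\ref{thm:time}]
Let $j=k-1$ and $\ell=w_k/\sqrt{2\log N}$. We claim that for $(\log N)^{1/4}\le y\le\log N$,
\begin{equation}\label{eq:window}
\P[\tau\ge j,\ 0\le\pm\theta_j\le y]\sim|\Phi(\lambda)-\Phi(\lambda\mp\ell y)|
\end{equation}
if $k=3$ or $p\to0$, and that the two sides always agree up to constant factors.

Consider first the deterministic recursion \eqref{eq:recursion}. Use $z=M_1/\sqrt N\in[-\log N,\log N]$ as one coordinate of $\zeta_1$, and fix all the other noise coordinates. By \eqref{eq:derivative} and the chain rule, for $1\le t\le\tau$,
\[|\partial_z\n^t|=O(g^{t-1}\sqrt N),\qquad\partial_zM_t=(1+o(1))\gamma_1\cdots\gamma_{t-1}g^{t-1}\sqrt N.\]
In particular $\partial_z\theta_j=(1+o(1))/\ell$.

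Let $I_t$ be the set of $z$ with $\tau\ge t$. We show by induction that $I_t$ is an interval, that day $t$ is decisive at both its ends, and that $M_t$ is negative at the left end and positive at the right end. This is clear for $t=1$. Since $M_t$ is increasing, $I_{t+1}=\{z\in I_t:|\theta_t|\le\eta\}$ is an interval around the zero of $M_t$. Each of its ends is an end of $I_t$ or has $|\theta_t|=\eta$. In the latter case day $t$ is decisive by Lemma~\ref{lem:decisive}(iii). Lemma~\ref{lem:decisive}(i) completes the induction.

Thus $\theta_j$ has a unique zero $z^*$, and $z^*=O(\log N/g)$ by Lemma~\ref{lem:decisive}(iii). Also, if $|\theta_j|\le2\log N$, parts (i) and (iii) give $\theta_t=o(\eta)$ for all $t<j$, so the constraint $\tau\ge j$ is slack there. The event in \eqref{eq:window} therefore corresponds to the interval from $z^*$ to $z^*\pm(1+o(1))\ell y$, intersected with $[-\log N,\log N]$.

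Return to the random process. Spread the probability of each integer trajectory uniformly over a unit cube in the coordinates $n_{a+}$, where $a\in\A_t$ and $t<j$. The map from $(\zeta_1,\dots,\zeta_j)$ to these coordinates is triangular with constant Jacobian. Within a cube, each $\zeta_t$ changes by $O(g/\sqrt N)=O(\sqrt p)$. Also $\theta_j$ changes by $O(g/N)=o(\min(y,1/\ell))$, which is harmless. By Theorem~\ref{thm:step}(a), up to a negligible error, the resulting density of the noise on the relevant region is
\[(1+o(1))\prod_{t=1}^j\varphi_{\Sigma_{t-1}}(\zeta_t)\exp\big(O(\sqrt p\,(1+|\zeta_t|))\big).\]
Integrate first in $z$. The shift by $z^*$ changes the Gaussian density by a factor $1+o(1)$, and by \eqref{eq:first} the Gaussian marginal of $z$ is $\mathcal N(\lambda+o(1),1)$. This proves \eqref{eq:window} up to constant factors, and asymptotically when $p\to0$.

By passing to subsequences, it remains to treat $k=3$ with $p$ bounded below. Values $|M_1|>(\log N)^2$ contribute negligibly, by Lemma~\ref{lem:decisive}(i). Each smaller value of the correct parity has probability $(2+o(1))\varphi(\lambda)/\sqrt N$. For these values \eqref{eq:lead} gives
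\[\theta_2=(1+o(1))\gamma_1(p/q)M_1+O(1+|\zeta_2|).\]
Since $y\to\infty$ and $\zeta_2$ has uniformly Gaussian conditional tails, the left side of \eqref{eq:window} is
\[(1+o(1))\frac{\varphi(\lambda)qy}{\gamma_1p\sqrt N}=(1+o(1))\varphi(\lambda)\ell y.\]
This proves the claim.

We now deduce the theorem. If $\tau\le j$, then day $\tau$ is decisive by Lemma~\ref{lem:decisive}(iii), so wop its leader wins by day $\tau+2$. In particular the event $\{\tau<j,\ T>k\}$ is negligible. On $\{\tau\ge j\}$ we apply Theorem~\ref{thm:step}(b) with a small fixed $c>0$:
\begin{itemize}
\item if $|\theta_j|\le(1-c)\sqrt{2\log N}$, then $T>k$ wop;
\item if $|\theta_j|\ge(1+c)\sqrt{2\log N}$, then $T>k$ has conditional probability at most $N^{-c}$;
\item if $|\theta_j|>\log N$, this conditional probability is negligible.
\end{itemize}
Using \eqref{eq:window} and letting $c\to0$ gives the formula for $\P[T>k]$.

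If $w_k$ is bounded, then $|\theta_j|\le(\log N)^{1/4}$ accounts for a fraction $o(1)$ of this probability. On the remainder $\tau=j$, and the sign of $\theta_j$ determines the winner wop. So \eqref{eq:window} also gives the second formula. If $w_k\to\infty$, then $\P[T>k]\to1$, and the second formula follows from Theorem~\ref{thm:winner}.
\end{proof}

\subsection{When three days suffice}
Let $\mathcal W$ be the event that some color leads on day one and wins by day three. If $d\ge N^\eps$ and $p\ge1/\log N$, then uniformly in $\Delta$,
\begin{equation}\label{eq:three}
\P[\mathcal W]\ge1-O\big((\log N)^4/\sqrt N\big).
\end{equation}
Indeed, reduce large $\Delta$ by monotonicity as before. With the stated probability, $|M_1|\ge(\log N)^4$ and day one is decisive. This follows from \eqref{eq:one-local}, or from day zero being decisive. Then either $\tau=1$ and Lemma~\ref{lem:decisive}(ii) applies, or $|\theta_2|\ge c(p/q)|M_1|\ge\log N$ and Theorem~\ref{thm:step}(b) applies.

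\begin{proof}[Proof of Corollary~\ref{cor:range}]
We pass to subsequences freely. Suppose $d\ge N^{1/10}$. For $p\ge1/2$, use \eqref{eq:three} and Theorem~\ref{thm:winner}. For $p\le1/2$, use Theorems~\ref{thm:winner} and~\ref{thm:time}, with monotonicity when $\lambda\to\infty$. Here $w_3\to0$ exactly when $p\sqrt{N/\log N}\to\infty$.

Suppose $Np\le2N^{1/10}$, and take $\Delta=0$. The balls of radius three about two given vertices are disjoint with probability $1-o(1)$, so their colors on day three are asymptotically independent. If $\P[\mathcal W]\to1$, symmetry would make these colors asymptotically uniform and equal, which is impossible.

Finally suppose $Nq\le2N^{1/10}$. Let $H$ be the adjacency matrix of the complement of $G$, and let $D$ be its maximum degree. The update rule becomes $x_v^{t+1}=\sgn(M_t-x_v^t/2-(Hx^t)_v)$. So the leader of day one wins by day two if $|M_1|>D$. Note that $D=O(N^{1/10})$ wop.

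For $\Delta=2$, formula \eqref{eq:mean} below gives $\kappa_1\ge cN/\sqrt{1+d}$, and $\kappa_2=O(N)$ by Lemma~\ref{lem:zero-free}. Chebyshev's inequality and monotonicity settle all $\Delta\ge2$. Let now $\Delta=0$, so that the two colors win with equal probability. If $d\to\infty$, then $M_1/\sqrt N$ is asymptotically Gaussian by Lemmas~\ref{lem:cumulants} and~\ref{lem:zero-free}, and we are done.

Suppose then that $d=O(1)$, and put $\mu=N^3q^2$. If $\mu=O(1)$, then with probability bounded below $H$ is a matching. In that case a vertex keeps its color exactly when it is matched to the other color, so $M_t=0$ for all $t$.

If $\mu\to\infty$, call a component of $H$ \emph{special} if it is a three-vertex path whose center differs in color from both ends. By the second moment method, with probability $1-o(1)$ there are $\Theta(\mu)$ special components with each color of center, and $\Theta(N)$ isolated vertices of each color. Condition on all other components and on the number $m$ of special ones, and let $r$ red and $b$ blue vertices remain. If $i$ special components have a red center, then $M_1$ is a constant minus $4i$. The conditional probability of $i$ is proportional to
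\[\big(i!\,(m-i)!\,(r-2m+i)!\,(b-m-i)!\big)^{-1}.\]
In the typical range its logarithm has second differences $O(1/\mu)$, so each typical value has probability $O(\mu^{-1/2})$. With probability $1-o(1)$, we have $D\le4$ if $\mu\le\sqrt N$, and $D\le\log N$ otherwise. Hence $|M_1|>D$ with probability $1-o(1)$.
\end{proof}

\appendix
\section{Binomial calculations}\label{app:binomial}
\begin{proof}[Proof of Lemma~\ref{lem:cumulants}]
We use the notation of Lemma~\ref{lem:zero-free}. For $n=(N-\Delta)/2+O(1)$, let $S_0$ be the difference of two independent $\Bin(n,p)$ variables. Its mass function is
\[\psi(j)=\frac1{2\pi}\int_{-\pi}^\pi\big(1-4pq\sin^2(t/2)\big)^n\cos(jt)\,dt.\]
Since $\Delta/N=O(\lambda/d)$, the first factor is at most $e^{-cdt^2}$, and equals $e^{-dt^2/2}(1+O((1+\lambda)t^2+dt^4))$ for $|t|\le d^{-1/3}$. With $\nabla$ the forward difference, it follows that
\begin{gather}
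\psi(j)=\frac1{\sqrt{2\pi d}}\Big(1-\frac{j^2}{2d}+O\Big(\frac{1+\lambda}d+\frac{j^4}{d^2}\Big)\Big),\label{eq:psi}\\
\nabla^r\psi(j)=O(d^{-(r+1)/2}),\qquad\nabla\psi(j)=O((1+|j|)d^{-3/2}).\label{eq:psi-diff}
\end{gather}
Let $B\sim\Bin(\Delta,p)$ be independent of $S_0$. Then $\E B=p\Delta\le\lambda$.

Take $n=(N-\Delta)/2-1$, so that $S=S_0+B$ is the signed degree into all vertices but one of each color. Accounting for the one remaining possible neighbor and the tie rule gives, for every $p$,
\begin{equation}\label{eq:mean}
\mu_v=\E\sgn S+x_v^0(q-p)\P[S=0],\qquad\E\sgn S=\E\sum_{-B<j\le B}\psi(j).
\end{equation}
We have $\sum_{-B<j\le B}j^2=(2B^3+B)/3$ and $\E B^3=p\Delta((p\Delta)^2+O(1+\lambda))$. Also $(p\Delta)^2/d=\pi\lambda^2/(2N)$ and $2Np\Delta/\sqrt{2\pi d}=\lambda\sqrt N$. So \eqref{eq:psi} gives the formula for $\kappa_1$, and also $\mu_v=\kappa_1/N+O(d^{-1/2})$.

Next take $n=(N-\Delta)/2-4$. An entry $A_{uv}$ affects $x_v^1$ with probability $\E\psi(B+O(1))=\Theta(d^{-1/2})$, where $O(1)$ stands for a bounded random shift. More generally, let $S'$ be a set of $r$ pairs at $v$, where $1\le r\le3$. Differencing in these entries and using \eqref{eq:psi-diff} gives
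\begin{equation}\label{eq:coefficient}
\hat f_v(S')=2(pq)^{r/2}\,\E\nabla^{r-1}\psi(B+O(1))\prod_{uv\in S'}x_u^0=\frac{c_r+O(d^{-1/2})}{N^{r/2}}\prod_{uv\in S'}x_u^0,
\end{equation}
where $c_r=2d^{r/2}\E\nabla^{r-1}\psi(B)=O(1)$. For $r=1$ the error $O(d^{-1/2})$ improves to $O((1+\lambda)/d)$. Hence
\[\kappa_2=\sum_v(1-\mu_v^2)+\sum_{u\ne v}\hat f_u(uv)\hat f_v(uv)=N-\frac{\kappa_1^2}N+c_1^2\,\frac{\Delta^2-N}N+O\Big(\frac{(1+\lambda)N}d\Big),\]
which is the claimed formula.

For $\kappa_3$ and $\kappa_4$ we use \eqref{eq:polymer}. The product over $v$ contributes $-2\kappa_1+O(\sum|\mu_v|^3)$ and $-2N+O(\sum\mu_v^2)$, respectively. It remains to show that the coefficients of $z^3$ and $z^4$ in $\log\Xi$ are $O(N/\sqrt d)$. They come from single sets $U$ with $|U|\le4$, and from intersecting pairs of two-element sets. So they are bounded combinations of sums over copies of connected multigraphs. By \eqref{eq:coefficient}, a copy with $j$ vertices and $e$ edges contributes
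\[N^{-e}\big(c'+O(d^{-1/2})\big)\prod_u(x_u^0)^{\deg u},\]
where $c'=O(1)$ does not depend on the copy. If $e\ge j$, the total is $O(1)$. Otherwise the multigraph is a tree, and summing $x_u^0$ over the position of a leaf gives $\Delta+O(1)=O(N/\sqrt d)$. The total is then $O(N/\sqrt d)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let $h(Y)$ be a fixed polynomial times $e^{\langle\xi,Y\rangle}$, with $\xi$ bounded. Let $K$ be $K_a$ or $K_a\cap\{\iota=1\}$, and let $K^\infty$ be its Gaussian counterpart. Put $I=\sum_{D\in K}W_a(D)h(Y)$ and $I^\infty=\E[h(Y);K^\infty]$. Stirling's formula gives
\[W_a(D)=\Big(1+O\Big(\frac{1+|Y|^3}{\sqrt d}\Big)\Big)\prod_b\frac{\varphi(Y_b)\,\vartheta(Y_b/L)}{\sqrt{d\nu_b}}.\]
By \eqref{eq:field}, the bounding hyperplanes of $K$ and $K^\infty$ are within $O(d^{-1/2})$ of each other. Comparing the Riemann sum with its integral gives $I=I^\infty+O(d^{-1/2})$. This proves the claim about moments, and so also compares the derivatives of $\Lambda$ and $\Lambda^\infty$ in $\beta$.

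Lemma~\ref{lem:gaussian} and the inverse function theorem now give $\beta^*$. The map $\nabla J$ acts on the entries $(a,b)$ and $(b,a)$ by the same strictly increasing function, so \eqref{eq:saddle} forces $s^*$ to be symmetric.

The set $K$ does not depend on $\n$. On the support of $W_a$, with $D$ fixed,
\begin{align*}
\partial_{n_b}\log\bigg(\binom{n_{ab}}{D_b}q^{n_{ab}}\bigg)&=\log\frac{qn_{ab}}{n_{ab}-D_b}+O\Big(\frac p{Nq}\Big)=\frac g{N\sqrt{\nu_b}}\Big(Y_b+O\Big(\frac{1+Y_b^2}{\sqrt d}\Big)\Big),\\
\partial_{n_b}Y_b&=-\frac g{N\sqrt{\nu_b}}\Big(1+O\Big(\frac{|Y_b|}{\sqrt d}\Big)\Big).
\end{align*}
The derivative of the cutoff is supported on $|Y_b|\ge L$ and contributes negligibly. Thus
\[\partial_{n_b}I=\frac g{N\sqrt{\nu_b}}\Big(\E[Y_bh-\partial_bh;K^\infty]+O(d^{-1/2})\Big)=\frac gN\Big(\sum_rb_r\,\partial_{\theta_r}I^\infty+O(d^{-1/2})\Big).\]
For the last step, differentiate $\E[h(Y)1_{K^\infty}(Y+\epsilon e_b)]$ at $\epsilon=0$ in two ways, noting that this translation adds $\epsilon b_r\sqrt{\nu_b}$ to each $\theta_r$.

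Both \eqref{eq:saddle} and $\pi_a$ are smooth expressions in such sums $I$ and in $\nu$. The explicit dependence on $\nu$ contributes $O(1/N)=O(gd^{-1/2}/N)$ to the derivative. Implicit differentiation of \eqref{eq:saddle} gives \eqref{eq:derivative}.
\end{proof}

\section{Estimates in degree-constrained graphs}\label{app:enum}
By complementation we may assume $p\le1/2$.

\subsection{Neighborhoods}
\begin{proof}[Proof of Lemma~\ref{lem:neighborhood}]
Apply Theorem~\ref{thm:enum} to the host with $v$ deleted. Up to a factor $e^{O(L^4)}$, the neighborhood of $v$ has the law of a random set that contains each $w$ independently with probability $p_w=D_w/k_w$, conditioned to have size $D_v$. Multiply all the odds by a common factor so that $\sum_wp_w=D_v$. This leaves the conditional law unchanged, and still $p_w=p+O(L\sqrt d/N)$. The conditioning event now has probability $\Omega(d^{-1/2})$. By Bernstein's inequality, the failure probability is at most $\exp(O(L^4)-cL^5)$.
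\end{proof}

\subsection{Edge probabilities}
The next lemma is an expansion to high precision in which we never compute the coefficients. Explicit expansions for hosts that are far from bipartite are given in \cite{IM25}. Let $P_{uw}(\D)$ be the probability that a host edge $uw$ is present in a uniformly random subgraph with degrees $\D$.

\begin{lemma}\label{lem:polynomial}
On $L$-regular sequences, $P_{uw}(\D)/p-1$ is $O(L/\sqrt d)$, and it is within $O(N^{-4})$ of a polynomial in $\D$ of bounded degree.
\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix of the random subgraph. Put $B_e=A_e/p-1$ for host edges $e$, and $B_e=0$ otherwise. For a bounded set $H$ of host edges, let $B_H=\prod_{e\in H}B_e$ and $f(H)=\E B_H$.

We use the switching that exchanges $uw,u'w'$ with $uw',u'w$, where $uw\in H$ and $u',w'\notin V(H)$. If $p$ is below a small constant, a graph containing $H$ admits $\Omega(N^2p)$ such switchings, and any graph results from $O(N^2p^2)$ of them. By induction, $H$ is present with probability $O(p^{|H|})$. This is trivial for larger $p$. Hence $\E|B_H|=O(1)$.

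Label $uw,u'w',uw',u'w$ by $1,2,3,4$. Since the switching is a bijection,
\[\E\big[B_{H-uw}\big(A_1A_2(1-A_3)(1-A_4)-A_3A_4(1-A_1)(1-A_2)\big)\big]=0.\]
The expression in parentheses is $p^2$ times
\begin{multline*}
q(B_1+B_2-B_3-B_4)+(q-p)(B_1B_2-B_3B_4)\\+p\big(B_3B_4(B_1+B_2)-B_1B_2(B_3+B_4)\big).
\end{multline*}
Average over distinct $u',w'\notin V(H)$ in the appropriate parts. In every monomial other than $B_1$ and $B_2B_3B_4$, one of the two new vertices occurs in exactly one edge. Call that vertex $v$ and that edge $yv$, and let $W$ consist of $V(H)$ and the other new vertex. Sum over $v$ first, using
\[\sum_{v\notin W}B_{yv}=\frac{D_y}p-k_y-\sum_{v\in W}B_{yv},\qquad B_e^2=\frac qp+\frac{q-p}pB_e.\]
Call an expression $\sum_{H'}c_{H'}(\D)f(H')$ \emph{small} if the sets $H'$ have bounded size, the coefficients are affine in $\D$, and $\sum|c_{H'}|=O(L/\sqrt d)$. We have shown that $f(H)$ is a small expression plus $-p/q$ times the average of $f$ over the replacements of $uw$ by a path of length three. Repeat this on an edge of the new path, $100$ times in all:
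\begin{equation}\label{eq:subdivide}
f(H)=(p/q)^{100}\,\E[B_{H-uw}X]+\text{a small expression}.
\end{equation}
Here $X$ is the average of $B_P$ over the host paths $P$ of length $201$ from $u$ to $w$ whose interior avoids $V(H)$.

We claim that the first term is $O(N^{-4})$. This is clear if $p\le N^{-1/20}$, so assume otherwise. By Theorem~\ref{thm:enum}, a binomial random subgraph of the host has degrees $\D$ with probability at least $e^{-O(NL^2)}$. Hence, by Hoeffding's inequality and a union bound, wop every rectangular submatrix of $pB$ has sum $O(N^{3/2}L^2)$, even given the degrees. The entries of $pB$ are bounded by $1$. Fixing two adjacent vertices of a closed $4$-walk therefore gives
\[\|pB\|^4\le\operatorname{tr}(pB)^4=O(N^{7/2}L^2),\]
so the operator norm satisfies $\|B\|\le N^{0.93}$. Choose $200$ random disjoint vertex sets of equal size $\Theta(N)$, in the appropriate parts and avoiding $V(H)$. Then $X$ is the expectation of the average of $B_P$ over paths whose $i$th interior vertex lies in the $i$th set. Writing this average as a matrix product gives $|X|=O(\|B\|^{201}/N^{200})=O(N^{-4})$. This proves the claim.

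So for every nonempty $H$, the number $f(H)$ is a small expression plus $O(N^{-4})$, while $f(\emptyset)=1$. Substituting this relation into itself $O(1/\eps)$ times, starting from $H=\{uw\}$, proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lipschitz}}
For a host edge $uw$, let $\D^+=\D+e_u+e_w$. Any two $L$-regular sequences are joined by $O(\|\D-\D'\|_1)$ such moves or their inverses, through $2L$-regular sequences. Since $L$ is arbitrary, it suffices to show that $\Err(\D^+)-\Err(\D)=O(N^{-c}/(N\sqrt d))$ for $L$-regular $\D$.

As in \cite{LW24}, adding the edge $uw$ gives the identity
\[Z(\D^+)P_{uw}(\D^+)=Z(\D)(1-P_{uw}(\D)).\]
By Lemma~\ref{lem:polynomial} and Taylor expansion, $\log(Z(\D^+)/Z(\D))$ is within $O(N^{-4})$ of a polynomial of bounded degree. The same is true of the change in the logarithm of the explicit part of Theorem~\ref{thm:enum}. Indeed, this change involves only polynomials, and logarithms and reciprocals of affine functions that vary by factors $1+O(L/\sqrt d)$. Hence
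\[\Err(\D^+)-\Err(\D)=P+O(N^{-4})\]
for a polynomial $P$ of some bounded degree $r$.

Put $z_v=(D_v-pk_v)/(L\sqrt d)\in[-1,1]$. Average $P$ over the permutations of the parts that fix $u$ and $w$. It becomes a polynomial of bounded degree in the vector $\xi$ consisting of $z_u$, $z_w$ and the first $r$ empirical moments of $z$ on each part. If there are two parts, their first moments are proportional, and we omit one of them. By symmetry the same polynomial serves for every host edge.

The attainable vectors $\xi$ are $o(1)$-dense in a ball of constant radius, as one sees by discretizing small perturbations of the uniform distribution on $[-1,1]$. Let $b$ be the maximum of $|P|$ over attainable $\xi$. All norms on polynomials of bounded degree in boundedly many variables are equivalent. Hence $P$ is $O(b)$-Lipschitz on bounded sets.

Take a sequence at which $|P|=b$, and a small constant $\rho>0$. Modify the sequence as follows.
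\begin{enumerate}
\item Multiply all $z_v$ by $1-C\rho$.
\item Reset $\lfloor\rho N\rfloor$ vertices in the part of $u$ to the value $z_u$, and as many other vertices in the part of $w$ to the value $z_w$.
\item Shift one part by $O(\rho)$ if necessary, and round, to obtain an $L$-regular sequence again.
\end{enumerate}
Now pair the two groups of reset vertices, and raise the degrees of each pair by one, $\lfloor\rho L\sqrt d\rfloor$ times. All the sequences encountered are $L$-regular, and at each move $\xi$ is within $O(\rho)$ of its original value. For small $\rho$, therefore, $P$ keeps its sign and $|P|\ge b/2$. Summing over the moves gives
\[\tfrac12\rho^2NL\sqrt d\,\big(b/2-O(N^{-4})\big)\le2\max|\Err|=O(N^{-c}).\]
So $b=O(N^{-c}/(N\sqrt d))$, as required.\qed

\end{document}
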